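# Multiple zeta values and the stable derivation algebra: a proof by one interchange of summation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furusho proved that the graded dual of the stable derivation algebra maps onto the space of multiple zeta values modulo products, strictly preserving depth. We give a self-contained proof from the series definition of these numbers. It uses no associator, no integral and no regularization. Summing one absolutely convergent double series by rows and by columns gives a four-term identity. The Poincaré–Birkhoff–Witt theorem turns this identity into the five-term relation of the stable derivation algebra.

## 1. Introduction

### 1.1. The theorem

An *index* is a tuple $\mathbf k=(k_1,\dots,k_\ell)$ of positive integers with $k_\ell\ge2$. Its weight is $k_1+\dots+k_\ell$ and its depth is $\ell$. Put
$$
\zeta(\mathbf k)=\sum_{0<n_1<\dots<n_\ell}\frac1{n_1^{k_1}\cdots n_\ell^{k_\ell}},
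\qquad
W_{\mathbf k}=x^{k_\ell-1}y\cdots x^{k_1-1}y\ \in\ A:=\mathbb Q\langle x,y\rangle .
$$
Let $Z_w\subset\mathbb R$ be the $\mathbb Q$-span of the $\zeta(\mathbf k)$ of weight $w$. Multiplying series shows that $Z_iZ_j\subset Z_{i+j}$. For $w\ge3$, the *new-zeta space* is
$$
NZ_w=Z_w\Big/\sum_{0<i<w}Z_iZ_{w-i}.
$$
Its subspace $NZ_w^{\le m}$ is spanned by the classes $\bar\zeta(\mathbf k)$ of depth at most $m$.

Let $\mathbb L\subset A$ be the free Lie algebra on $x,y$. Let $\mathfrak P$ be the graded Lie algebra over $\mathbb Q$ with generators $x_{ij}=x_{ji}$ of degree one $(1\le i\ne j\le5)$ and relations
$$
\sum_{j\ne i}x_{ij}=0,\qquad [x_{ij},x_{kl}]=0\quad\text{if }\{i,j\}\cap\{k,l\}=\emptyset .
$$
We use the presentation of the *stable derivation algebra* of Ihara [I] and Drinfeld [D] that is used in [F1]. For $w\ge3$, its component $\mathfrak D_w$ consists of the $f\in\mathbb L_w$ such that

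- (i) $f(x,y)+f(y,x)=0$;
- (ii) $f(x,y)+f(y,z)+f(z,x)=0$, where $z=-x-y$;
- (iii) $\sum_{i\in\mathbb Z/5}f(x_{i,i+1},x_{i+1,i+2})=0$ in $\mathfrak P$.

Both $\mathfrak D$ and $NZ$ are zero in weights below $3$.

Let $\mathfrak F^m\mathfrak D_w$ consist of the $f\in\mathfrak D_w$ all of whose words contain at least $m$ letters $y$. This agrees with the definition in [F1] by the lower central series of $\mathbb Qy\oplus[\mathbb L,\mathbb L]$, since that Lie algebra is generated by the elements $(\operatorname{ad}x)^ky$. Let $\mathfrak F^m\mathfrak D_w^*$ be the annihilator of $\mathfrak F^{m+1}\mathfrak D_w$. Finally, let $c_{\mathbf k}\in\mathfrak D_w^*$ be the linear form "coefficient of $W_{\mathbf k}$".

**Theorem** (Furusho [F1, Theorem 4.2.2]). *For each $w\ge3$ there is a unique $\mathbb Q$-linear map $\Psi:\mathfrak D_w^*\to NZ_w$ such that*
$$
\Psi(c_{\mathbf k})=(-1)^{\operatorname{depth}\mathbf k}\,\bar\zeta(\mathbf k)
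$$
*for every index of weight $w$. It is surjective, and $\Psi(\mathfrak F^m\mathfrak D_w^*)=NZ_w^{\le m}$ for all $m$.*

Furusho's canonical map $\varPsi_{DR}$ takes these values on the $c_{\mathbf k}$, so it is the same map.

### 1.2. Previous proofs

The proof in [F1] reduces the KZ associator modulo products. It has two substantial inputs. One is Drinfeld's theorem [D] that this associator is group-like and satisfies the 2-, 3- and 5-cycle relations. The other is a formula for its regularized coefficients, obtained by the method of Le and Murakami [LM].

Later work gave other ways to supply the first input.

- Furusho [F2] showed that (iii) implies (i) and (ii) in weight at least $3$. He credits Schneps with shortening the argument.
- Oi and Ueno [OU2] derived the pentagon from the connection problem for the two-variable KZ equation.
- Bordemann, Rivezzi and Weigel [BRW] gave a self-contained elementary proof of Drinfeld's relations. They use limits of parallel transports whose divergent factors cancel.
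- The confluence relations of Hirose and Sato [HS], obtained from regularized limits of iterated integrals, imply the pentagon [F3].

The simplest previous route that I know is therefore as follows. Construct the regularized associator and prove that it is group-like. Prove the pentagon by analysing the KZ equation at its singularities. Control the weight and depth of the regularized coefficients. Then linearize and apply [F2].

The recent proof of the Deligne–Drinfeld conjecture [O, W] determines the structure of $\mathfrak D$. It is not used here.

### 1.3. What is new

We replace the whole associator part of that route by two short statements.

1. **The square identity** (Proposition 1) involves only convergent multiple zeta values. It says that one double series has the same sum by rows and by columns, modulo a subspace that contains every divergent term.
2. **A consequence of the Poincaré–Birkhoff–Witt (PBW) theorem** (Lemma 2) says exactly what a Lie element loses modulo this subspace.

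One substitution in the square identity produces the required Lie polynomial. A second gives (i) and (iii) together. The depth statement follows from the same lemma. No regularized value is ever defined, and complex numbers, paths and asymptotic solutions do not occur. Even the shuffle product formula is not an input.

The only facts quoted are textbook ones:

- absolutely convergent series may be rearranged;
- the PBW theorem;
- in characteristic zero, the primitive elements of $U(\mathfrak g)$ are the elements of $\mathfrak g$;
- a free Lie algebra of rank three has trivial centre.

The operators in §2 are the KZ operators in cubic coordinates. Oi and Ueno [OU1] factor their fundamental solution in two ways. Proposition 1 can be viewed as that equality at the singular point $(1,1)$, in a quotient where it converges. Step 3 of §4 is a variant of the argument of [F2], written out in full. Kaneko and Yamamoto [KY] earlier removed regularization from the double shuffle relations, using a different identity. To my knowledge, the square identity and its use through Lemma 2 are new.

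## 2. The square identity

Define
$$
H(x,y)=1+\sum_{\mathbf k}(-1)^{\operatorname{depth}\mathbf k}\,\zeta(\mathbf k)\,W_{\mathbf k},
$$
$$
P_N(x,y)=\bigl(1-(N-x)^{-1}y\bigr)\cdots\bigl(1-(2-x)^{-1}y\bigr)\bigl(1-(1-x)^{-1}y\bigr).
$$
Expand $P_N$ using $(n-x)^{-1}=\sum_{k\ge1}x^{k-1}/n^k$, and delete the words that begin with $y$. The result, $H_N$, is $H$ with each zeta series truncated at $n_\ell\le N$. Hence $H_N\to H$ coefficientwise.

Let $U=\bigoplus_{d\ge0}U_d$ be a graded associative $\mathbb Q$-algebra with unit and with $\dim U_d<\infty$. We work in $\widehat U=\prod_d\mathbb R\otimes U_d$. Limits, and congruences modulo a graded subspace of $U$, are taken degree by degree.

**Proposition 1.** *Suppose that $a,a',b,b',e\in U_1$ satisfy*
$$
[a,a']=[a,b']=[a',b]=0,\qquad [b,b']=[e,b]=[b',e]=[a-a',e]. \tag{1}
$$
*Put $J=bU+b'U+eU+Ua+Ua'$. Then*
$$
H(a',b'+e)\,H(a,b)\ \equiv\ H(a,b+e)\,H(a',b')\pmod J. \tag{2}
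$$

*Proof.* **The double series.** Let $M$ be the left module $\widehat U/(\widehat Ua+\widehat Ua')$. Put
$$
p=\frac s{1-s},\qquad q=\frac t{1-t},\qquad r=\frac{st}{1-st},
$$
and consider the following operators on the formal power series $M[[s,t]]$:
$$
\nabla=s\partial_s-a+pb+re,\qquad \nabla'=t\partial_t-a'+qb'+re .
$$
Since $s\partial_sr=t\partial_tr$, the relations (1) give
$$
[\nabla,\nabla']=\bigl(pq-r(1+p+q)\bigr)[b,b']=0 .
$$
For $F=\sum_{m,n\ge0}F_{m,n}s^mt^n$, the equation $(\nabla+\nabla')F=0$ reads
$$
(m+n-a-a')F_{m,n}=-\sum_{k\ge1}\bigl(bF_{m-k,n}+b'F_{m,n-k}+2eF_{m-k,n-k}\bigr), \tag{3}
$$
where terms with a negative subscript are zero. For $m+n>0$ the operator on the left is invertible, so a solution is determined by its constant term. As $(a+a')\cdot1=0$ in $M$, there is a solution $F$ with $F_{0,0}=1$. Since the operators commute, $\nabla F$ and $\nabla'F$ are also solutions. Their constant terms vanish, so
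$$
\nabla F=\nabla'F=0 .
$$

**Absolute convergence modulo $J$.** Choose a norm on each homogeneous component of $M$. Let $\sigma_d(N)$ be the sum, over $m+n=N$, of the norms of the degree $d$ parts of $F_{m,n}$. By (3), we have $\sigma_0(N)=0$ for $N>0$, and
$$
N\sigma_d(N)\le C_d\sum_{j=0}^N\sigma_{d-1}(j)
$$
with $C_d$ independent of $N$. Induction on $d$ gives $\sigma_d(N)=O(N^{-1/2})$. In particular, $F_{m,n}\to0$ as $m+n\to\infty$.

Modulo $J$ the right side of (3) vanishes, so
$$
F_{m,n}\equiv\frac{(a+a')F_{m,n}}{m+n}\qquad(m+n>0).
$$
Modulo $J$, the bound therefore improves to $O(N^{-3/2})$. Thus $\sum_{m,n}F_{m,n}$ converges absolutely modulo $J$. Call its sum $S$.

**Summing in one order.** Put $S_{m,n}=\sum_{i\le m,\ j\le n}F_{i,j}\in M$. For $m\ge1$, the coefficient of $s^mt^0$ in $\nabla F=0$ gives
$$
(m-a)(S_{m,0}-S_{m-1,0})=-bS_{m-1,0}.
$$
Hence $S_{m,0}=P_m(a,b)$ in $M$. For $n\ge1$, add the coefficients of $s^it^n$ in $\nabla'F=0$ over $0\le i\le m$:
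$$
(n-a')(S_{m,n}-S_{m,n-1})=-(b'+e)S_{m,n-1}+e\sum_{k=1}^n\ \sum_{m-k<i\le m}F_{i,n-k}.
$$
Fix $n$ and let $m\to\infty$. The last sum has at most $n^2$ terms, each tending to zero. Induction on $n$ therefore gives
$$
S_{m,n}=P_n(a',b'+e)\,P_m(a,b)+o(1)\qquad(m\to\infty).
$$
A word of $P_n$ beginning with $y$ contributes an element of $J$ to this product. So does a word of $P_m$ beginning with $y$, because $b$ commutes with both $a'$ and $b'+e$. Consequently
$$
S_{m,n}\equiv H_n(a',b'+e)\,H_m(a,b)+o(1)\pmod J.
$$
Letting $m\to\infty$ and then $n\to\infty$ shows that $S$ is the left side of (2).

The hypotheses and the construction are symmetric under $(a,b,s)\leftrightarrow(a',b',t)$. Summing in the other order therefore shows that $S$ is also the right side. ∎

## 3. Lie elements modulo $J$

For an enveloping algebra with coproduct $\Delta$, write $\delta u=\Delta u-u\otimes1-1\otimes u$.

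**Lemma 2.** *Let $\mathfrak l,\mathfrak r$ be subalgebras of a Lie algebra $\mathfrak g$ over $\mathbb Q$, with $\mathfrak l\cap\mathfrak r=0$. Put $U=U(\mathfrak g)$ and $J=\mathfrak lU+U\mathfrak r$.*

*(a) $\mathfrak g\cap J=\mathfrak l+\mathfrak r$.*

*(b) If $u\in U$ and $\delta u\in J\otimes U+U\otimes J$, then $u\in\mathfrak g+J$.*

*Proof.* Write $\mathfrak g=\mathfrak l\oplus\mathfrak c\oplus\mathfrak r$ as vector spaces. Let $C$ be the span of the ordered monomials, including $1$, in an ordered basis of $\mathfrak c$. By PBW, multiplication
$$
U(\mathfrak l)\otimes C\otimes U(\mathfrak r)\longrightarrow U
$$
is bijective. Hence $U=C\oplus J$. Since $\mathfrak c\subset C$ and $\mathfrak l+\mathfrak r\subset J$, this proves (a).

We have $\delta C\subset C\otimes C$ and $\delta J\subset J\otimes U+U\otimes J$. These two target spaces intersect trivially. Under the hypothesis of (b), the $C$-component of $u$ is therefore primitive, so it lies in $\mathfrak g$. ∎

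Take $\mathfrak g=\mathbb L$, $\mathfrak l=\mathbb Qy$ and $\mathfrak r=\mathbb Qx$. In this case we denote $J$ by
$$
I=yA+Ax .
$$
The element $1$ and the words $W_{\mathbf k}$ form a basis of $A/I$. By (a),
$$
\mathbb L_w\longrightarrow A/I\quad\text{is injective for }w\ge2. \tag{4}
$$

## 4. Proof of the theorem

Fix $w\ge3$ and a linear form $\lambda:NZ_w\to\mathbb Q$. Put
$$
h=\sum_{\operatorname{weight}\mathbf k=w}(-1)^{\operatorname{depth}\mathbf k}\,\lambda\bigl(\bar\zeta(\mathbf k)\bigr)\,W_{\mathbf k}\ \in A_w .
$$
The degree $w$ part of (2) is an equality in $Z_w\otimes(U/J)_w$. Apply $\lambda$ to its coefficients. Products are killed, and we obtain
$$
h(a',b'+e)+h(a,b)\equiv h(a,b+e)+h(a',b')\pmod J. \tag{5}
$$

### Step 1. The Lie polynomial

In $U=A\otimes A$, take
$$
a=x\otimes1+1\otimes x,\quad a'=1\otimes x,\quad b=y\otimes1,\quad b'=0,\quad e=1\otimes y .
$$
All the brackets in (1) vanish, and $J=I\otimes A+A\otimes I$. Since $a'$ commutes with $x\otimes1$ and $y\otimes1$, we have $h(a,b)\equiv h\otimes1$ modulo $Ua'$. Thus (5) reads
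$$
1\otimes h+h\otimes1\equiv\Delta h\pmod{I\otimes A+A\otimes I}.
$$
By Lemma 2(b) and (4), there is a unique $f=f_\lambda\in\mathbb L_w$ with
$$
f\equiv h\pmod I .
$$
Each of the four substitutions in (5) maps $I$ into $J$. So, in any algebra as in Proposition 1, (5) also holds with $f$ in place of $h$.

### Step 2. Relations (i) and (iii)

We first record three elementary facts. Since $f$ is a Lie polynomial of degree at least two,
$$
f(u+c,v)=f(u,v+c)=f(u,v)\quad\text{if $c$ commutes with $u$ and $v$}. \tag{6}
$$
Next, let $\{i,j,k,l,m\}=\{1,\dots,5\}$. Adding the linear relations of $\mathfrak P$ at $i,j,k$ and subtracting those at $l,m$ gives
$$
x_{ij}+x_{jk}+x_{ki}=x_{lm}. \tag{7}
$$
Finally, the defining relations allow a homomorphism $\pi_m:\mathfrak P\to\mathbb L$ that kills every generator involving $m$ and sends
$$
x_{ij},x_{kl}\mapsto x,\qquad x_{jk},x_{il}\mapsto y,\qquad x_{ik},x_{jl}\mapsto-x-y .
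$$
We use the following four instances.

| | $x_{12}$ | $x_{23}$ | $x_{34}$ | $x_{45}$ | $x_{51}$ |
|---|---|---|---|---|---|
| $\pi_1$ | $0$ | $y$ | $x$ | $y$ | $0$ |
| $\pi_2$ | $0$ | $0$ | $x$ | $y$ | $x$ |
| $\pi_3$ | $x$ | $0$ | $0$ | $x$ | $y$ |
| $\pi_4$ | $x$ | $y$ | $0$ | $0$ | $y$ |

In $U=U(\mathfrak P)$, take
$$
a=x_{12},\quad a'=x_{34},\quad b=x_{51},\quad b'=x_{45},\quad e=x_{14}.
$$
The first three relations in (1) are defining relations of $\mathfrak P$. The others follow from (7): the element $b+b'+e=x_{23}$ commutes with $b$ and $b'$, and $a'-a-b=x_{25}$ commutes with $e$.

Here $J=\mathfrak lU+U\mathfrak r$, where $\mathfrak l$ is the subalgebra generated by $x_{23},x_{45},x_{51}$, and $\mathfrak r=\mathbb Qx_{12}+\mathbb Qx_{34}$. The maps $\pi_4$ and $\pi_1$ send $\mathfrak l$ into $\mathbb Qy$. They send $\alpha x_{12}+\beta x_{34}$ to $\alpha x$ and $\beta x$, respectively. Hence $\mathfrak l\cap\mathfrak r=0$.

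By Lemma 2(a), the difference of the two sides of (5), written for $f$, lies in $\mathfrak l_w$. Since $x_{23}$ is central in $\mathfrak l$, this difference is $g(x_{45},x_{51})$ for some $g\in\mathbb L_w$. By (6), we may replace both $b'+e=x_{23}-x_{51}$ and $b+e=x_{23}-x_{45}$ in (5) by $x_{23}$. We obtain the exact equality
$$
f(x_{34},x_{23})+f(x_{12},x_{51})-f(x_{12},x_{23})-f(x_{34},x_{45})=g(x_{45},x_{51}). \tag{8}
$$
Applying $\pi_3$ gives $g=f$. Applying $\pi_2$ then gives $-f(x,y)=f(y,x)$, which is (i). With these two facts, (8) is (iii).

### Step 3. Relation (ii)

Let $R(x,y)$ be the left side of (ii). With $z=-x-y$, we have
$$
R(x,y)=R(y,z)=R(z,x)=-R(y,x). \tag{9}
$$
Write $f_{ijk}=f(x_{ij},x_{jk})=-f_{kji}$ and $u_i=x_{i5}$.

The presentation of $\mathfrak P$ is symmetric in the five labels, so (iii) holds for every cyclic order of them. Use the orders $(i,i+1,i+2,i+3,5)$, where the labels $1,\dots,4$ are read modulo $4$:
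$$
f_{i,i+1,i+2}+f_{i+1,i+2,i+3}+f_{i+2,i+3,5}+f_{i+3,5,i}+f_{5,i,i+1}=0 .
$$
Multiply by $(-1)^i$ and sum over $i$. The first two terms cancel in the sum. Reindexing the others gives
$$
\sum_{i=1}^4(-1)^i\bigl(f_{i,i+1,5}+f_{i+1,5,i}+f_{5,i,i+1}\bigr)=0 .
$$
By (7), the sum $x_{i,i+1}+u_i+u_{i+1}$ commutes with its three summands. By (6), we may replace $x_{i,i+1}$ by $-u_i-u_{i+1}$, so the expression in parentheses is $R(u_{i+1},u_i)$. Using (9) and $u_1+u_2+u_3+u_4=0$, we get
$$
R(u_1,u_2)-R(u_2,u_3)+R(u_1+u_2,u_3)-R(u_1,u_2+u_3)=0. \tag{10}
$$

To see that (10) holds for free variables, we use the standard braid action. Let $\mathbb F$ be the free Lie algebra on $v_1,v_2,v_3$, and put $v_4=-v_1-v_2-v_3$. Let $x_{i5}$ act on $\mathbb F$ as $\operatorname{ad}v_i$. For $i,j\le4$, let $x_{ij}$ act as the derivation
$$
v_i\mapsto[v_i,v_j],\qquad v_j\mapsto[v_j,v_i],\qquad v_k\mapsto0\quad(k\ne i,j).
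$$
This is consistent with $\sum v_i=0$. The relations of $\mathfrak P$ hold, as follows for distinct $i,j,k,l\le4$:

- $\sum_{n\ne i}x_{in}$ sends each $v_k$ to $[v_k,v_i]+[v_i,v_k]=0$, and $\sum_n\operatorname{ad}v_n=0$;
- $[x_{ij},x_{k5}]=\operatorname{ad}(x_{ij}v_k)=0$;
- both $x_{ij}x_{kl}$ and $x_{kl}x_{ij}$ kill every $v_n$.

Therefore the left side of (10), with $v_i$ in place of $u_i$, is central in $\mathbb F$, and so is zero.

We may now substitute freely in (10). The triple $(y,x,y)$ gives $R(x+y,y)=R(x,y)$. The triple $(x,y,y)$ then gives $R(x,2y)=2R(x,y)$. By homogeneity and antisymmetry,
$$
2^wR(x,y)=R(2x,2y)=4R(x,y).
$$
Since $w\ge3$, we conclude that $R=0$. Thus $f_\lambda\in\mathfrak D_w$.

### Step 4. The map and its filtration

By the uniqueness in Step 1, $\lambda\mapsto f_\lambda$ is a linear map $NZ_w^*\to\mathfrak D_w$. Both spaces are finite-dimensional. Let $\Psi:\mathfrak D_w^*\to NZ_w$ be its transpose. Since $f_\lambda\equiv h$ modulo $I$,
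$$
\lambda\bigl(\Psi(c_{\mathbf k})\bigr)=c_{\mathbf k}(f_\lambda)=(-1)^{\operatorname{depth}\mathbf k}\lambda\bigl(\bar\zeta(\mathbf k)\bigr)
$$
for every $\lambda$. This is the formula in the theorem.

Both $\mathbb L$ and $I$ are graded by the number of letters $y$. By (4), an element of $\mathfrak D_w$ therefore lies in $\mathfrak F^{m+1}\mathfrak D_w$ exactly when all $c_{\mathbf k}$ of depth at most $m$ vanish on it. Equivalently, these $c_{\mathbf k}$ span $\mathfrak F^m\mathfrak D_w^*$. Hence
$$
\Psi(\mathfrak F^m\mathfrak D_w^*)=NZ_w^{\le m}.
$$
Taking $m=w$ shows that $\Psi$ is surjective. It also shows that the $c_{\mathbf k}$ span $\mathfrak D_w^*$, which proves uniqueness. ∎
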